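\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\scal}[1]{\langle#1\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp solvability for $t$-graphs of prescribed mean curvature]{Sharp solvability and Lipschitz regularity for $t$-graphs of prescribed mean curvature in the sub-Finsler Heisenberg group $\hh^n$}
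\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $t$-graphs with Lipschitz prescribed mean curvature $H$ in a sub-Finsler Heisenberg group $\hh^n$. We prove that it has a Lipschitz solution for every smooth boundary datum if and only if a strict Serrin condition and an integral condition hold. For constant $H$ the integral condition can be dropped. When $n\ge2$ we also prove that every $BV$ local minimizer is locally Lipschitz, and we characterize solvability for continuous data, where equality is allowed in the Serrin condition.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine exactly when the Dirichlet problem for $t$-graphs of prescribed mean curvature in $\hh^n$ is solvable. A convex body $K\subseteq\rr^{2n}$ with the origin in its interior defines a left-invariant sub-Finsler structure on $\hh^n$. Let $h=\|\cdot\|_{K,*}$ be its support function, $\pi=\nabla h$ and $F(x,y)=(-y,x)$. Given a bounded domain $\Om\subseteq\rr^{2n}$ and $H\in\Lip(\overline\Om)$, set
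\begin{equation}\label{eq:I}
\I(u)=\int_\Om h(\nabla u+F)\,dz+\int_\Om Hu\,dz .
\end{equation}
The first term is the sub-Finsler area of the graph $t=u(z)$. A \emph{minimizer with datum $\varphi$} is a minimizer of $\I$ among the functions in $W^{1,1}(\Om)$ with trace $\varphi$. This is the weak form of the Dirichlet problem for the degenerate and singular equation
\begin{equation}\label{eq:pmc}
\M u:=\divv\big(\pi(\nabla u+F)\big)=H .
\end{equation}
Two conditions govern the problem. The first goes back to Serrin \cite{Se}:
\begin{equation}\tag{S}\label{S}
-H_{K,\partial\Om}<H<H_{-K,\partial\Om}\qquad\text{on }\partial\Om,
\end{equation}
where $H_{\pm K,\partial\Om}$ are the Finsler mean curvatures of $\partial\Om$ with respect to the inner normal. If $K=-K$ it reads $|H|<H_{K,\partial\Om}$. The second goes back to Giaquinta \cite{Gia} and Giusti \cite{Giu}: there is $\delta\in(0,1)$ such that
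\begin{equation}\tag{G}\label{G}
-\int_\Om Hv\,dz\le(1-\delta)\int_\Om h(\nabla v)\,dz\qquad\text{for all }v\in C^\infty_c(\Om).
\end{equation}

For $H=0$ in the sub-Riemannian case, the Dirichlet problem was studied by Pauls \cite{Pa}, by Cheng, Hwang and Yang \cite{CHY}, and in \cite{PSTV}. Giovannardi, Pinamonti, Pozuelo and Verzellesi \cite{GPPV} obtained Lipschitz minimizers for \emph{constant} $H$ and $K\in C^\infty_+$, under a strict curvature condition and an integral condition. They removed the latter when $n=1$ or $K$ is a centered ellipsoid, and left aside the case of equality in the former. Pozuelo and Verzellesi \cite{PV} solved the Riemannian Dirichlet problem with non-constant $H$. Their gradient bounds depend on the Riemannian parameter, and for the sub-Riemannian equation they obtain local minimizers in $BV_{loc}\cap L^\infty_{loc}$. Local boundedness for $H=0$ is due to Serra Cassano and Vittone \cite{SV}, who also found a discontinuous minimizer in $\hh^1$.

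Our main result is Theorem \ref{th:main}. For every $n\geq1$ and every Lipschitz $H$,
\begin{center}
\emph{there is a Lipschitz minimizer for every smooth datum\\ if and only if \eqref{S} and \eqref{G} hold.}
\end{center}
Thus $H$ need not be constant, while equality in \eqref{S} at a single point already destroys Lipschitz solvability. For constant $H$, Theorem \ref{th:const} shows that \eqref{S} alone suffices, in every dimension and for all the vector fields $F$ allowed in \cite{GPPV}. For non-symmetric $K$ both curvatures in \eqref{S} are needed; see Remark \ref{rk:asym}.

When $n\ge2$ we go further. Theorem \ref{th:int} states that \emph{every $BV$ local minimizer is locally Lipschitz}. This is a counterpart of the theorem of Bombieri, De Giorgi and Miranda \cite{BDM}, and it fails for $n=1$ by the example in \cite{SV}. Theorem \ref{th:cont} then settles the equality case: \emph{there is a continuous minimizer for every continuous datum if and only if \eqref{G} and the non-strict form of \eqref{S} hold}. To our knowledge, Theorems \ref{th:main}, \ref{th:int} and \ref{th:cont} are new in the sub-Riemannian case as well. We do not study continuous data in $\hh^1$.

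The main difficulty is to bound the gradient of the solutions of elliptic approximations of \eqref{eq:pmc} uniformly, since the maximum principle of \cite{CHY,GPPV} is lost when $H$ varies. For $n=1$ we restore it by adding to the logarithm of the gradient a conjugate function, similar to that of Jenkins and Serrin \cite{JS} and built from \eqref{G}. For $n\ge2$ we run a De Giorgi iteration on the graph, as in \cite{BDM,LU}. This requires a Sobolev-type inequality involving only horizontal tangential derivatives, with a uniform constant (see \cite{Mo} for other Sobolev inequalities on hypersurfaces of Carnot groups). We deduce it from the equation and a homotopy formula for differential forms, in the spirit of \cite{Ru,BFP}.

The paper is organized as follows. Section \ref{sc:prel} collects preliminaries and Section \ref{sc:app} introduces the approximating equations. Section \ref{sc:est} contains the a priori estimates. Section \ref{sc:main} characterizes Lipschitz solvability, and Section \ref{sc:high} proves the two results specific to $n\ge2$.

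\section{Preliminaries}\label{sc:prel}

\subsection{Notation}
Throughout, $\Om\subseteq\rr^{2n}$ is a bounded domain with $C^{2,\alpha}$ boundary, $0<\alpha<1$, and $H\in\Lip(\overline\Om)$. The body $K$ contains $0$ in its interior and is in $C^3_+$, that is, $\partial K$ is $C^3$ with positive principal curvatures. We denote by $\nu$ the inner unit normal and by $\dd$ the Euclidean distance to $\partial\Om$. Unless otherwise stated $F(z)=Jz$, where $J(x,y)=(-y,x)$. We write
\[
p_u=\nabla u+F,\qquad |\xi\wedge p|^2=|\xi|^2|p|^2-\scal{\xi,p}^2,\qquad A:B=\textstyle\sum_{i,j}A_{ij}B_{ij}.
\]
Positive constants $c,C$ may depend on $n,K,\Om$, on bounds for $\|F\|_{C^1}$, $\sup|H|$ and $\Lip(H)$, and, when \eqref{G} or \eqref{S} is assumed, on $\delta$ or on a lower bound for the gaps in \eqref{S}. They never depend on the parameter $\eps$ of Section \ref{sc:app}. They depend on $K$ only through the constants in \eqref{eq:h} and through bounds and moduli of continuity, on the unit sphere, of the derivatives of $h$ up to order three. In particular they are uniform along a Minkowski segment of admissible bodies.

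\subsection{Minkowski norms}
The function $h$ is convex, positively $1$-homogeneous and $C^3$ away from $0$. For $p\neq0$ we have $D^2h(p)p=0$ and
\begin{equation}\label{eq:h}
c|p|\le h(p)\le C|p|,\qquad c\frac{|\xi\wedge p|^2}{|p|^3}\le\scal{D^2h(p)\xi,\xi}\le C\frac{|\xi\wedge p|^2}{|p|^3}.
\end{equation}
Its subdifferential is $\partial h(p)=\{N\in K:\scal{N,p}=h(p)\}$, which is $\{\pi(p)\}$ if $p\ne0$. Since $h-c|\cdot|$ is convex for small $c$, we have $h(\xi)-\scal{\pi(p),\xi}\ge c(|\xi|-\scal{\xi,p}/|p|)$. Hence, for all $p$ and $\xi$,
\begin{equation}\label{eq:wedge}
|\xi\wedge p|^2\le C|p|^2|\xi|\big(h(\xi)-\scal{N,\xi}\big)\qquad\text{if }N\in\partial h(p).
\end{equation}
If $N_i\in\partial h(p_i)$, then
\begin{equation}\label{eq:mono}
\scal{N_1-N_2,p_1-p_2}=\big(h(p_1)-\scal{N_2,p_1}\big)+\big(h(p_2)-\scal{N_1,p_2}\big)\ge0,
\end{equation}
and by \eqref{eq:wedge} equality forces $p_1\wedge p_2=0$.

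\subsection{Finsler geometry of the boundary}
The function $\dd$ is $C^2$ in $\overline\Om$ near $\partial\Om$. The curvature $H_{K,\partial\Om}=-\divv_{\partial\Om}(\pi\circ\nu)$ and its analogue for $-K$ are given by
\[
H_{\pm K,\partial\Om}=-D^2h(\pm\nu):D^2\dd .
\]
They are linear in $h$. If $z'$ is the boundary point nearest to $z$, then \cite[Lemma 14.17]{GT} gives
\begin{equation}\label{eq:par}
D^2h(\pm\nabla\dd(z)):D^2\dd(z)=-H_{\pm K,\partial\Om}(z')+O(\dd(z)).
\end{equation}
Let $v=\psi+\Psi(\dd)$ with $\Psi'>0$, so that $p_v=p_\psi+\Psi'\nabla\dd$. Since $DF$ is skew-symmetric and $D^2h(p_v)p_v=0$, wherever $p_v\ne0$ we have
\begin{equation}\label{eq:bar}
\M v=D^2h\Big(\nabla\dd+\frac{p_\psi}{\Psi'}\Big):D^2\dd+D^2h(p_v):\Big(D^2\psi+\frac{\Psi''}{(\Psi')^2}\,p_\psi\otimes p_\psi\Big).
\end{equation}

\subsection{The Heisenberg group}\label{sc:heis}
We identify $\hh^n$ with $\rr^{2n}\times\rr$, with product $(z,t)*(z',t')=(z+z',t+t'-\scal{Jz,z'})$, dilations $\delta_s(z,t)=(sz,s^2t)$ and homogeneous dimension $Q=2n+2$. The left-invariant fields $X_i=\partial_i-F_i\partial_t$, $1\le i\le 2n$, and $T=\partial_t$ satisfy $[X_i,X_j]=2J_{ij}T$. We identify vector fields and $1$-forms on $\rr^{2n}$, and put $\omega=dF=2\sum dx_i\wedge dy_i$. Then $dp_u=\omega$, and
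\begin{equation}\label{eq:lef}
\xi\mapsto\xi\wedge\omega\ \text{ is injective on $1$-forms when }n\ge2 .
\end{equation}

We use two symmetries. Any point $z_0$ can be moved to the origin, by translating and adding $\scal{F(z_0),z}$ to $u$. The substitution $(u,K,F,H)\mapsto(-u,-K,-F,-H)$ preserves $\I$ and \eqref{G} and exchanges the two inequalities in \eqref{S}; the reflection $(x,y)\mapsto(x,-y)$ then turns $-F$ back into $F$.

\subsection{The sub-Finsler prescribed mean curvature equation}
A \emph{calibration} of $u\in W^{1,1}(\Om)$ is a measurable field $N$ with $N\in\partial h(p_u)$ a.e.\ and $\divv N=H$ in distributions (compare \cite{MR}). Every minimizer has one. Indeed, let $h'(p;\xi)$ be the one-sided directional derivative of $h$. Minimality gives $-\int Hv\le\int h'(p_u;\nabla v)$ for $v\in W^{1,1}_0(\Om)$. By the Hahn--Banach theorem, $\nabla v\mapsto-\int Hv$ extends to a functional $\xi\mapsto\int\scal{N,\xi}$ on $L^1(\Om,\rr^{2n})$ dominated by $\int h'(p_u;\xi)$, and $N$ is a calibration. By \cite{An}, $N$ has a normal trace $N_\nu$, and
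\begin{equation}\label{eq:GG}
\int_\Om\scal{N,\nabla g}+Hg\,dz=-\int_{\partial\Om}gN_\nu\quad\text{for }g\in W^{1,1}(\Om),\qquad -h(-\nu)\le N_\nu\le h(\nu).
\end{equation}
The argument for the following comparison principle is taken from \cite{CHY}.

\begin{lemma}\label{lm:comp}
Let $D$ be a bounded open set and let $u,v\in W^{1,1}(D)$, one of them with bounded gradient. Suppose that $N\in\partial h(p_u)$ and $Z\in\partial h(p_v)$ a.e., and that $\divv Z\ge\divv N$. If $\zeta=(v-u)^+\in W^{1,1}_0(D)$, then $\zeta=0$.
\end{lemma}

\begin{proof}
We have $\int\scal{Z-N,\nabla\zeta}\le0$, so \eqref{eq:mono} gives $p_u\wedge p_v=0$ a.e.\ in $\{\zeta>0\}$. Let $p\in\{p_u,p_v\}$ be bounded. Then $\scal{Jp,\nabla\zeta}=0$ a.e. Since $\divv(Jp)=-2n$, we get $\int\zeta=0$.
\end{proof}

\begin{lemma}\label{lm:rigid}
Let $n\ge2$, let $D$ be a domain, $g_j\in W^{1,1}_{loc}(D)$ and $v_j\in\Lip_{loc}(D)$. If $g_j\to g$ and $\nabla g_j\wedge p_{v_j}\to0$ in $L^1_{loc}(D)$, then $g$ is constant.
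\end{lemma}

\begin{proof}
Differentiating $dg_j\wedge p_{v_j}=d(g_jp_{v_j})-g_j\omega$ gives $d(dg_j\wedge p_{v_j})=-dg_j\wedge\omega$. Hence $dg\wedge\omega=0$ in distributions, and \eqref{eq:lef} applies.
\end{proof}

\section{The Finsler approximation problem}\label{sc:app}

Fix a radial probability density $\kappa\in C_c^\infty(B_1)$, and for $0<\eps\le1$ put
\[
f_\eps(p)=\int h(p-\eps a)\kappa(a)\,da .
\]
This function is smooth, $\nabla f_\eps\in K$, and $h\le f_\eps\le h+C\eps$. By \eqref{eq:h}, $D^2f_\eps$ is positive definite everywhere. Convexity gives
\begin{equation}\label{eq:coer}
\scal{\nabla f_\eps(p),p}\ge f_\eps(p)-f_\eps(0)\ge h(p)-C .
\end{equation}
Moreover
\begin{equation}\label{eq:scale}
f_\eps(kp)=kf_{\eps/k}(p)\ \text{ for }k\geq1,\qquad f_\eps\to h\ \text{ in }C^3_{loc}(\rr^{2n}\setminus\{0\})\text{ as }\eps\to0.
\end{equation}
Averaging \eqref{eq:h} and using that $\kappa$ is radial, we obtain
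\begin{equation}\label{eq:ell}
c\,\frac{|\xi\wedge p|^2+\eps^2|\xi|^2}{|p|^3}\le\scal{D^2f_\eps(p)\xi,\xi}\le C\frac{|\xi|^2}{|p|}\qquad\text{for }|p|\ge2 .
\end{equation}
Finally, $D^2f_\eps(p)p=\eps\int\big(D^2h(p-\eps a)-D^2h(p)\big)a\,\kappa(a)\,da$. Hence, as $|p|\to\infty$ and uniformly in $\eps$,
\begin{equation}\label{eq:rad}
D^2f_\eps(p)p=O(\eps^2|p|^{-2}),\qquad D_p\big(D^2f_\eps(p)p\big)=o(\eps|p|^{-2}).
\end{equation}

The approximating equation is
\begin{equation}\label{eq:app}
\M_\eps u:=\divv\big(\nabla f_\eps(\nabla u+F)\big)=H\quad\text{in }\Om .
\end{equation}
Whenever we speak of a \emph{solution} of \eqref{eq:app}, $H$ is smooth and $u\in C^2(\overline\Om)$. For $F=Jz$ such a solution is smooth in $\Om$. We associate with it
\[
p=p_u,\quad N=\nabla f_\eps(p),\quad A=D^2f_\eps(p),\quad q=\nabla u-F,\quad\rho=|q|,\quad w=\log\rho .
\]
As observed in \cite{CHY}, $\partial_kp=\nabla q_k$. Differentiating \eqref{eq:app} thus gives $\divv(A\nabla q_k)=\partial_kH$. Set $\LL\psi=\divv(\rho^2A\nabla\psi)$. Since $\rho^2\nabla w=\sum_kq_k\nabla q_k$, on $\{\rho>0\}$ we have
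\begin{equation}\label{eq:jac}
\LL w=\scal{q,\nabla H}+E^2,\qquad E^2:=\sum_k\scal{A\nabla q_k,\nabla q_k}\ge\rho^2\scal{A\nabla w,\nabla w}.
\end{equation}

\section{A priori estimates for the approximating equation}\label{sc:est}

\subsection{Height estimates}

\begin{lemma}\label{lm:height}
Assume \eqref{G}, and let $u$ be a solution of \eqref{eq:app} or a minimizer. Let $D\subseteq\Om$ be open, let $v$ be Lipschitz, and let $\zeta$ be either $(u-v)^+$ or $(v-u)^+$. If $\zeta\in W^{1,1}_0(D)$, then
\[
\|\zeta\|_{L^1(D)}\le C\int_D(1+|\nabla v|)\,dz,\qquad \sup_D\zeta\le C(1+\|\nabla v\|_\infty)^{\frac{2n}{2n+1}}\|\zeta\|_{L^1(D)}^{\frac1{2n+1}},
\]
with $C$ independent of $D$. In particular $\sup_\Om|u|\le\sup_{\partial\Om}|u|+C$.
\end{lemma}

\begin{proof}
In both cases there is a field $N\in K$ with $\divv N=H$ and $\scal{N,\nabla u}\ge h(\nabla u)-C$. For $k\ge0$ let $D_k=\{\zeta>k\}$ and $\psi=\pm(\zeta-k)^+$, with the sign for which $\nabla\psi=\nabla u-\nabla v$ on $D_k$. On this set $h(\nabla\psi)\le\scal{N,\nabla\psi}+C(1+|\nabla v|)$. Since $\int\scal{N,\nabla\psi}=-\int H\psi\le(1-\delta)\int h(\nabla\psi)$, we get
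\[
\int_D|\nabla(\zeta-k)^+|\le C\int_{D_k}(1+|\nabla v|).
\]
The case $k=0$ gives the first estimate. By the Sobolev inequality, $m(k)=\int_D(\zeta-k)^+$ satisfies $m\le C(1+\|\nabla v\|_\infty)(-m')^{1+1/(2n)}$ a.e. Integration gives the second estimate. For the last assertion take $v$ constant.
\end{proof}

\subsection{Boundary gradient estimates}
The use of convex barriers makes the coefficient of $\sup|u|$ arbitrarily small. This is what will remove \eqref{G} for constant $H$.

\begin{proposition}\label{pr:bdry}
Assume \eqref{S}, and let $F\in C^1(\overline\Om,\rr^{2n})$ be arbitrary. Let $u$ solve \eqref{eq:app} with $u=\varphi$ on $\partial\Om$, where $\varphi\in C^2(\overline\Om)$. For every $\la>0$ there is $C_\la$, depending also on a bound for $\|\varphi\|_{C^2}$, such that
\[
\sup_{\partial\Om}|\nabla u|\le\la\sup_\Om|u|+C_\la .
\]
\end{proposition}

\begin{proof}
By \eqref{S} and \eqref{eq:par}, there is $r>0$ such that
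\[
\divv\pi(\nabla\dd)\le H-c,\qquad\divv\pi(-\nabla\dd)\ge H+c\qquad\text{in }\{\dd\le r\}.
\]
Let $\psi=\dd+\dd^2/(\la r^2)$ and $v^\pm=\varphi\pm k\psi$. By \eqref{eq:scale}, as $k\to\infty$,
\[
\M_\eps v^\pm\longrightarrow\pm D^2h(\pm\nabla\psi):D^2\psi=\divv\pi(\pm\nabla\psi)=\divv\pi(\pm\nabla\dd),
\]
uniformly in $\eps$ and on $\{\dd\le r\}$. So $\M_\eps v^+<H<\M_\eps v^-$ there for $k\ge k_\la$. Take $k=\max\{k_\la,\la\sup|u-\varphi|\}$. Then $v^-\le u\le v^+$ on $\{\dd=0\}\cup\{\dd=r\}$, and hence in between by the classical comparison principle. Therefore $|\partial_\nu(u-\varphi)|\le k$ on $\partial\Om$.
\end{proof}

\subsection{Gradient estimates in $\hh^1$}

\begin{proposition}\label{pr:one}
Let $n=1$, let $\Om$ be convex, and assume \eqref{G}. Every solution of \eqref{eq:app} satisfies $\sup_\Om|\nabla u|\le C(1+\sup_{\partial\Om}|\nabla u|)$.
\end{proposition}

\begin{proof}
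\emph{Step 1: a conjugate function.} By \eqref{G} and the Hahn--Banach theorem there is a measurable field $V_0\in(1-\delta)K$ with $\divv V_0=H$. Fix a ball $B_r(z_*)\Subset\Om$, and for small $s>0$ let
\[
V_1(z)=\int V_0\big((1-s)z+s(z_*+ra)\big)\kappa(a)\,da .
\]
This field is smooth on $\overline\Om$ with values in $(1-\delta)K$. The function $H-\divv V_1$ is bounded by $Cs$ and has Lipschitz constant at most $C$. Extend it to a compactly supported function with bounds of the same form, and add to $V_1$ the gradient of its Newtonian potential. Fixing $s$ small, we obtain a field $V$ with
\[
\divv V=H,\qquad V\in(1-\delta/2)K,\qquad\|V\|_{C^1(\overline\Om)}\le C .
\]
Since $\divv(N-V)=0$, there is $b\in C^2(\overline\Om)$ with $\nabla b=J(N-V)$ and $|b|\le C$.

Write $W=|p|$. In the rest of the proof $W$ is large, and $o(1)$ refers to $W\to\infty$, uniformly in $z$, $u$ and $\eps$. By \eqref{eq:coer}, $|\nabla b\wedge p|=|\scal{N-V,p}|\ge\frac\delta2h(p)-C\ge cW$. Hence \eqref{eq:ell} gives
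\begin{equation}\label{eq:b1}
\rho^2\scal{A\nabla b,\nabla b}\ge cW .
\end{equation}

\emph{Step 2: we claim that}
\begin{equation}\label{eq:b2}
|\LL b|\le CW+o(1)\,\mathcal E,\qquad\text{where }\mathcal E=W^{1/2}E .
\end{equation}
At a given point use the orthonormal basis $e_1=p/W$, $e_2=Je_1$, and let $P_{ij}=\scal{\partial_{e_i}p,e_j}$. Then $|P_{12}-P_{21}|=2$. Since $E^2=\sum_i\scal{A\partial_{e_i}p,\partial_{e_i}p}$, \eqref{eq:ell} gives
\[
|P_{12}|\le C\mathcal E,\qquad|P_{11}|\le CW\mathcal E/\eps .
\]
The equation reads $A:P=H$. Here $A_{22}\ge c/W$, and $|A_{11}|+|A_{12}|\le C\eps^2W^{-3}$ by \eqref{eq:rad}. Thus
\[
|P_{22}|\le CW+C\mathcal E/W .
\]
Now $\rho^2A\nabla b=Y(z,p(z))$, where
\[
Y(z,p)=|p-2F(z)|^2\,D^2f_\eps(p)\,J\big(\nabla f_\eps(p)-V(z)\big).
\]
Hence $\LL b=\divv_zY+B:P$, where $B_{ij}=\scal{(D_pY)e_j,e_i}$, and $|\divv_zY|\le CW$. By \eqref{eq:scale}, $D_pY=D_pY^0+o(1)$, where $Y^0=|p|^2D^2h(p)J(\pi(p)-V)$. The range of $D^2h(p)$ is spanned by $Jp$, so $Y^0=\varsigma(z,p)Jp$ with $\varsigma$ scalar and $0$-homogeneous in $p$. Therefore $D_pY^0$ is a combination of $J$ and $e_2\otimes e_2$ with bounded coefficients. It follows that
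\[
|B|\le C,\qquad B_{12}+B_{21}=o(1).
\]
The entry $B_{11}$ is the radial derivative in $p$ of
\[
\scal{Y,p/|p|}=\frac{|p-2F|^2}{|p|}\,\big\langle D^2f_\eps(p)p,\,J(\nabla f_\eps(p)-V)\big\rangle,
\]
so $B_{11}=o(\eps/W)$ by \eqref{eq:rad}. Inserting these bounds in
\[
B:P=B_{11}P_{11}+(B_{12}+B_{21})P_{12}+B_{21}(P_{21}-P_{12})+B_{22}P_{22}
\]
proves \eqref{eq:b2}.

\emph{Step 3.} Let $\la\geq1$, and suppose that $w+\la b$ has its maximum at an interior point where $W$ is large. There $\nabla w=-\la\nabla b$, so $E^2\ge c\la^2W$ by \eqref{eq:jac} and \eqref{eq:b1}. By \eqref{eq:jac}, \eqref{eq:b2} and Young's inequality,
\[
0\ge\LL(w+\la b)\ge\tfrac12E^2-\big(C\la+o(1)\la^2\big)W\ge\big(\tfrac c2\la^2-C\la-o(1)\la^2\big)W .
\]
Fix $\la$ with $c\la>4C$. The inequality then forces $W\le C$. So the maximum of $w+\la b$ is attained on $\partial\Om$ or at a point where $W\le C$. Since $b$ is bounded, the result follows.
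\end{proof}

\subsection{Gradient estimates in $\hh^n$, $n\ge2$}
Let $u$ solve \eqref{eq:app}. Neither \eqref{S} nor \eqref{G} is assumed here. Fix a constant $k_0\ge1$ such that
\[
|p|\ge2,\qquad\rho/2\le|p|\le2\rho,\qquad\scal{N,p}\ge c\rho\qquad\text{on }\{w\ge k_0\}.
\]
Let $d\mu=\rho\,dz$ on $\Om$, and write $|\nabla^\tau\phi|=|\nabla\phi\wedge p|/|p|$.

We first extend $N$ to $\rr^{2n}$ so that
\begin{equation}\label{eq:ext}
\|N\|_\infty+\|\divv N\|_\infty\le C .
\end{equation}
Let $\Phi$ be the $C^1$ reflection across $\partial\Om$ in a tubular neighborhood, and let $\eta_0$ be a cutoff supported there and equal to $1$ near $\partial\Om$. Define the extension by $\int\scal{N,\xi}=\int_\Om\scal{N,\xi-\eta_0\Phi^*\xi}$ for test $1$-forms $\xi$. For a test function $v$, the function $v-\eta_0\,v\circ\Phi$ vanishes on $\partial\Om$. Hence $|\int\scal{N,\nabla v}|\le C\|v\|_{L^1}$, which gives \eqref{eq:ext}.

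The key estimate is the following inequality on the graph.

\begin{proposition}\label{pr:sob}
Let $n\ge2$. If $\phi\ge0$ is Lipschitz with compact support in $\Om\cap\{w\ge k_0\}$, then
\[
\int\phi\,d\mu\le C\,\mu(\{\phi>0\})^{1/Q}\int(\phi+|\nabla^\tau\phi|)\,d\mu .
\]
\end{proposition}

\begin{proof}
Put $m=\int\phi\,d\mu$, $m'=\int|\nabla^\tau\phi|\,d\mu$ and $r=1+1/Q$. We may assume $m>0$. We shall construct a function on $\hh^n$ that jumps by $\phi$ across the graph and has controlled horizontal gradient elsewhere.

\emph{Step 1.} Let $\chi$ be the characteristic function of $\{t<u(z)\}$, and let $\sigma$ be the image of Lebesgue measure under $z\mapsto(z,u(z))$. Consider on $\hh^n$ the compactly supported forms $\vartheta=\phi\,d\chi$ and $\gamma=d\vartheta=d\phi\wedge d\chi$. Their coefficients are the measures
\begin{gather*}
\vartheta(X_i)=\phi p_i\sigma,\qquad\vartheta(T)=-\phi\sigma,\\
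\gamma_{ij}:=\gamma(X_i,X_j)=(p_j\partial_i\phi-p_i\partial_j\phi)\sigma,\qquad\gamma(T,X_k)=(\partial_k\phi)\sigma .
\end{gather*}
The coefficients of $\vartheta$ have mass at most $Cm$, and the $\gamma_{ij}$ have mass at most $Cm'$. We have no such bound for $\gamma(T,X_k)$. However, since $n\ge2$, for each $k$ there are $i\le n$ and $j=i+n$ both different from $k$. Then $X_k$ commutes with $X_i$ and $X_j$, and $d\gamma(X_i,X_j,X_k)=0$ reads
\begin{equation}\label{eq:rumin}
2J_{ij}\,\gamma(T,X_k)=X_i\gamma_{jk}+X_j\gamma_{ki}+X_k\gamma_{ij},\qquad|J_{ij}|=1 .
\end{equation}

\emph{Step 2.} For $\psi\in C_c^\infty(\hh^n)$, $0<s\le1$ and a compactly supported distribution $\tau$, let
\[
M^\psi_s\tau(\mathbf x)=\int\tau(\mathbf x*\delta_s\mathbf a)\,\psi(\mathbf a)\,d\mathbf a .
\]
If $\tau$ is a measure of mass $\|\tau\|$, this function has $L^1$ norm at most $C\|\tau\|$ and $L^\infty$ norm at most $Cs^{-Q}\|\tau\|$. By interpolation, and by integration by parts in $\mathbf a$,
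\begin{equation}\label{eq:conv}
\|M_s^\psi\tau\|_{L^r}\le Cs^{-\frac Q{Q+1}}\|\tau\|,\qquad sM_s^\psi(X_k\tau)=-M_s^{X_k\psi}\tau .
\end{equation}
The power of $s$ in the first formula is integrable on $(0,1)$.

For $\mathbf a=(a,a_0)$ let $R_s(\mathbf x)=\mathbf x*\delta_s\mathbf a$. The group law gives $\partial_sR_s=Z_s\circ R_s$, where
\[
Z_s=\sum_ja_jX_j+2sa_0T,\qquad\text{and}\qquad(R_s)_*X_i=X_i+2s(Ja)_iT,\quad(R_s)_*T=T .
\]
Cartan's formula reads $\partial_sR_s^*\vartheta=d\,R_s^*(\iota_{Z_s}\vartheta)+R_s^*(\iota_{Z_s}\gamma)$; it extends from smooth forms to distributions by approximation. Integrate it over $s\in(0,1)$ and against a fixed probability density $\psi\in C_c^\infty(\hh^n)$. We obtain $\vartheta=dg+\beta$, where
\[
g=-\int_0^1\!\!\int R_s^*(\iota_{Z_s}\vartheta)\,\psi\,d\mathbf a\,ds,\qquad
\beta=\int R_1^*\vartheta\,\psi\,d\mathbf a-\int_0^1\!\!\int R_s^*(\iota_{Z_s}\gamma)\,\psi\,d\mathbf a\,ds .
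\]
By \eqref{eq:conv}, $g$ and all the coefficients of $\beta$ are compactly supported $L^r$ functions. The $L^r$ norms of $g$ and of the coefficients of the first term of $\beta$ are at most $Cm$. The integrand of the second term, evaluated on $X_i$, is the composition with $R_s$ of
\[
\sum_ja_j\gamma_{ji}+2sa_0\,\gamma(T,X_i)+2s(Ja)_i\sum_ja_j\,\gamma(X_j,T).
\]
Every term containing $T$ carries a factor $s$. So \eqref{eq:rumin} and both formulas in \eqref{eq:conv} give
\begin{equation}\label{eq:gbeta}
\|g\|_{L^r}\le Cm,\qquad\|\beta(X_i)\|_{L^r}\le C(m+m')\quad(1\le i\le2n).
\end{equation}

\emph{Step 3.} Since $dg=\phi\,d\chi-\beta$, the function $g$ is in $BV(\rr^{2n+1})$. The singular part of its derivative is a jump along the graph, where the traces $g^+$ from below and $g^-$ from above satisfy $g^+-g^-=\phi$. For $\la>0$ let $\Theta(s)=\operatorname{sgn}(s)(|s|-\la)^+$. The chain rule \cite[Theorem 3.99]{AFP} gives
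\[
d\,\Theta(g)=\big(\Theta(g^+)-\Theta(g^-)\big)d\chi-\mathbf 1_{\{|g|>\la\}}\beta,\qquad\Theta(g^+)-\Theta(g^-)\ge(\phi-2\la)^+ .
\]
Pair this identity with the field $\sum_iN_i(z)X_i$, whose Euclidean divergence is $\divv N$. This is justified by mollifying $N$, which satisfies \eqref{eq:ext} and is continuous in $\Om$. We find
\[
\int(\phi-2\la)^+\scal{N,p}\,dz\le C\int_{\{|g|>\la\}}\Big(|g|+\sum_i|\beta(X_i)|\Big)dz\,dt .
\]
By \eqref{eq:gbeta}, the set $\{|g|>\la\}$ has measure at most $(Cm/\la)^r$. H\"older's inequality therefore yields
\[
\int(\phi-2\la)^+d\mu\le C(m+m')(m/\la)^{1/Q}.
\]
Choose $\la=m/(4\mu(\{\phi>0\}))$. The left side is then at least $m/2$, and the proof is complete.
\end{proof}

\begin{proposition}\label{pr:high}
Let $n\ge2$, and let $B_R\subseteq B_{4R}$ be concentric balls of $\rr^{2n}$. Let $u$ solve \eqref{eq:app}, with $|u|\le M$ in $\Om$ and $|\nabla u|\le M$ on the possibly empty set $\partial\Om\cap B_{4R}$. Then $|\nabla u|\le C$ in $\Om\cap B_R$, where $C$ depends also on $M$ and $R$.
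\end{proposition}

\begin{proof}
Multiplying \eqref{eq:app} by $u$ and using \eqref{eq:coer} and $|N|\le C$, we get $\mu(\Om)\le C$. Increase $k_0$ so that $w<k_0$ on $\partial\Om\cap B_{4R}$. All the test functions below then have compact support in $\Om$.

\emph{Step 1: an energy estimate.} Let $k\ge k_0$ and $\eta\in C_c^\infty(B_{4R})$. Multiply \eqref{eq:jac} by $\eta^2\min\{(w-k)^+/s,1\}$ and integrate by parts. The term containing the derivative of the truncation has a favorable sign. Use the Cauchy--Schwarz inequality for the form $A$, let $s\to0$, and apply \eqref{eq:ell}. This gives
\begin{equation}\label{eq:cacc}
\int_{\{w>k\}}\eta^2|\nabla^\tau w|^2d\mu\le C\int_{\{w>k\}}(\eta^2+|\nabla\eta|^2)\,d\mu .
\end{equation}

\emph{Step 2: iteration.} For $j\ge0$ let $l_j=k+1-2^{-j}$, $r_j=R(1+2^{-j})$ and $m_j=\mu(\{w>l_j\}\cap B_{r_j})$. Apply Proposition \ref{pr:sob} to $\phi=\eta\min\{(w-l_j)^+,l_{j+1}-l_j\}$, where $\eta$ is a cutoff between $B_{r_{j+1}}$ and $B_{r_j}$. By \eqref{eq:cacc} and H\"older's inequality,
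\[
m_{j+1}\le C4^jm_j^{1+1/Q}.
\]
So there is a constant $c_0>0$, independent of $k$, such that $m_0\le c_0$ implies $m_j\to0$, that is, $w\le k+1$ in $\Om\cap B_R$. It remains to prove that
\begin{equation}\label{eq:small}
\mu(\{w>2k\}\cap B_{2R})\le Ck^{-1/2}\qquad\text{for }k\ge k_0 .
\end{equation}

\emph{Step 3: proof of \eqref{eq:small}.} Let $\psi=\min\{(w-k)^+/k,1\}$, extended by zero to $B_{4R}\setminus\Om$. By \eqref{eq:cacc} and $\mu(\Om)\le C$,
\[
\int_{B_{3R}}\big(|\nabla\psi\wedge p|+\psi\big)dz\le C/k+Ce^{-k}\le C/k .
\]
Using $dp=\omega$ and $du=p-F$, we compute
\[
d(\psi p)=d\psi\wedge p+\psi\omega,\qquad\psi\,du\wedge\omega=d\big(u\,d(\psi p)\big)+F\wedge d\psi\wedge p .
\]
By \eqref{eq:lef}, $\psi\,du$ is obtained from $\psi\,du\wedge\omega$ by a linear map with constant coefficients. Since $|u|\le M$, we deduce that
\begin{equation}\label{eq:weak}
\Big|\int\psi\scal{Z,p}\,dz\Big|\le\frac Ck\|Z\|_{C^1}\qquad\text{for }Z\in C_c^1(B_{3R},\rr^{2n}).
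\end{equation}
Let $\eta$ be a cutoff between $B_{2R}$ and $B_{3R}$. The $1$-form $\xi=\eta\psi p$ satisfies $\|\xi\|_{L^1}+\|d\xi\|_{L^1}\le C$. For $a\in\rr^{2n}$, Cartan's formula gives
\[
\xi(\cdot+a)-\xi=d\int_0^1(\iota_a\xi)(\cdot+sa)\,ds+\int_0^1(\iota_ad\xi)(\cdot+sa)\,ds ,
\]
so $|\int\scal{N,\xi(\cdot+a)-\xi}|\le C|a|$ by \eqref{eq:ext}. Let $N_s$ be the mollification of $N$ at scale $s\le1$. Averaging in $a$ and using \eqref{eq:weak} with $Z=\eta N_s$, we get
\[
c\int\eta\psi\,d\mu\le\int\scal{N,\xi}\le Cs+\int\scal{N_s,\xi}\le Cs+\frac C{sk}.
\]
The choice $s=k^{-1/2}$ proves \eqref{eq:small}.
\end{proof}

\section{Existence of Lipschitz minimizers}\label{sc:main}

\begin{theorem}\label{th:main}
Let $n\ge1$, let $K\in C^3_+$ contain $0$ in its interior, let $\Om\subseteq\rr^{2n}$ be a bounded domain with $C^{2,\alpha}$ boundary, and let $H\in\Lip(\overline\Om)$. The following are equivalent.
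\begin{enumerate}
\item[(i)] Conditions \eqref{S} and \eqref{G} hold.
\item[(ii)] For every datum $\varphi\in C^{1,1}(\overline\Om)$ there is a minimizer $u\in\Lip(\overline\Om)$.
\item[(iii)] For every datum $\varphi\in C^\infty(\rr^{2n})$ there is a minimizer $u\in\Lip(\overline\Om)$.
\end{enumerate}
In this case $u$ is the only minimizer in $W^{1,1}(\Om)$ with datum $\varphi$.
\end{theorem}

\begin{theorem}\label{th:const}
Let $n$, $K$ and $\Om$ be as above, and let $H$ be a constant satisfying \eqref{S}. Let $F\in C^{1,\alpha}(\overline\Om,\rr^{2n})$ be any field such that $\partial_kF=\nabla G_k$ for some $G_1,\dots,G_{2n}\in C^1(\overline\Om)$; this includes $F=Jz$. Then for every datum $\varphi\in C^{1,1}(\overline\Om)$ there is a minimizer $u\in\Lip(\overline\Om)$.
\end{theorem}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem \ref{th:const} and of (i)$\Rightarrow$(ii) in Theorem \ref{th:main}]
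Suppose first that $H$ and $\varphi$ are smooth. We claim that every solution of \eqref{eq:app} with boundary values $\varphi$ satisfies
\begin{equation}\label{eq:C1}
\|u\|_{C^1(\overline\Om)}\le C,
\end{equation}
where $C$ depends also on bounds for $\|\varphi\|_{C^2}$ and for the $G_k$.

In the setting of Theorem \ref{th:const} we have $\divv(A\nabla(\partial_ku+G_k))=0$ weakly, as in \cite{CHY,GPPV}. The maximum principle and Proposition \ref{pr:bdry} give
\[
\sup_\Om|\nabla u|\le C\big(1+\la\sup_\Om|u|+C_\la\big).
\]
Since $\sup|u|\le\sup|\varphi|+C\sup|\nabla u|$, a small $\la$ yields \eqref{eq:C1}.

In the setting of Theorem \ref{th:main}, Lemma \ref{lm:height} and Proposition \ref{pr:bdry} bound $\sup_\Om|u|$ and $\sup_{\partial\Om}|\nabla u|$. If $n\ge2$, apply Proposition \ref{pr:high} with $B_R\supseteq\Om$. If $n=1$, the inequality $H_{K,\partial\Om}+H_{-K,\partial\Om}>0$, which follows from \eqref{S}, says that $\partial\Om$ has positive curvature. So $\Om$ is convex and Proposition \ref{pr:one} applies. This proves \eqref{eq:C1}.

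For fixed $\eps$ we solve the Dirichlet problem by the continuity method. Let $K_0=\frac12(K+(-K))$ and $K_s=(1-s)K_0+sK$. We move the data first along $(K_0,sF,0,s\varphi)$ and then along $(K_s,F,sH,\varphi)$, $0\le s\le1$. The initial problem has the solution $0$. Since
\[
H_{\pm K_s,\partial\Om}=\tfrac{1-s}2\big(H_{K,\partial\Om}+H_{-K,\partial\Om}\big)+sH_{\pm K,\partial\Om},
\]
\eqref{S} holds uniformly along both paths. If \eqref{G} is assumed, it holds along the second path with the same $\delta$, because $K_s\supseteq sK$. The first path falls under the case of constant $H$. Hence \eqref{eq:C1} holds uniformly along both. The global H\"older estimate for the gradient \cite[Theorem 13.2]{GT} and Schauder estimates then give a $C^{2,\alpha}(\overline\Om)$ bound, so the set of solvable parameters is closed. It is open because the linearized operator $\divv(A\nabla\,\cdot\,)$, with zero boundary values, is invertible.

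For general data choose smooth $H_\eps\to H$ uniformly, with bounded Lipschitz constants, and smooth $\varphi_\eps\to\varphi$ in $C^1$, with bounded $C^2$ norms. Data that are already smooth are left unchanged. For small $\eps$ the hypotheses hold for $H_\eps$ with uniform constants; for \eqref{G} this follows from the Poincar\'e inequality. By \eqref{eq:C1}, a sequence of the corresponding solutions $u_\eps$ converges uniformly and weakly$^*$ in $W^{1,\infty}$ to some $u\in\Lip(\overline\Om)$ with $u=\varphi$ on $\partial\Om$. By convexity, $u_\eps$ minimizes $\int f_\eps(p_v)+H_\eps v$ in $\varphi_\eps+W_0^{1,1}(\Om)$. Given $v\in\varphi+W^{1,1}_0(\Om)$, compare $u_\eps$ with $v+\varphi_\eps-\varphi$. Since $|f_\eps-h|\le C\eps$, lower semicontinuity gives $\I(u)\le\I(v)$.
\end{proof}

Uniqueness in Theorem \ref{th:main} follows from Lemma \ref{lm:comp}, and (ii)$\Rightarrow$(iii) is trivial.

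\subsection{Necessity}
We use boundary data with a deep and narrow well.

\begin{lemma}\label{lm:well}
Assume \eqref{G}, and let $0\in\partial\Om$ and $0<R\le1$. For all large $L$ there is $\varphi\in C^\infty(\rr^{2n})$, with $\varphi(0)=0$ and $\varphi\ge L|z|^2/4$ in $\overline B_R$, such that every minimizer with datum $\varphi$ satisfies $u\ge L/2$ a.e.\ in $\Om\setminus B_R$.
\end{lemma}

\begin{proof}
Let $\eta$ be smooth, radial and nondecreasing in $|z|$, with $\eta=|z|^2$ for $|z|\le1/2$ and $\eta=1$ for $|z|\ge1$. For $L\ge1/R$ let $\varphi=L\eta(Lz)$ and $v=L\eta(z/R)\le\varphi$. Since $\int|\nabla\varphi|\le CL^{2-2n}\le C$, the first estimate of Lemma \ref{lm:height} gives $\|(v-u)^+\|_{L^1}\le\|(\varphi-u)^+\|_{L^1}\le C$. The second gives $v-u\le C(L/R)^{2n/(2n+1)}$, which is at most $L/2$ for large $L$.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem \ref{th:main}]
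\emph{Step 1: condition \eqref{G}.} Let $u$ be any Lipschitz minimizer, with calibration $N$. Let $v\in C_c^\infty(\Om)$ with $\int h(\nabla v)=1$, and put
\[
\mathcal D=1+\int_\Om Hv=\int_\Om h(\nabla v)-\scal{N,\nabla v}\ \ge0 .
\]
By $\divv(Jp_u)=-2n$ and \eqref{eq:wedge},
\[
2n\int|v|=\int\scal{Jp_u,\nabla|v|}\le\int|\nabla v\wedge p_u|\le C\|p_u\|_\infty\mathcal D^{1/2}.
\]
Thus $1-\mathcal D=-\int Hv\le C\|p_u\|_\infty\mathcal D^{1/2}$. So $\mathcal D$ has a positive lower bound independent of $v$, which is \eqref{G}.

\emph{Step 2: a first lower barrier.} Suppose that \eqref{S} fails. By the symmetries of Subsection \ref{sc:heis}, we may assume that $0\in\partial\Om$ and
\begin{equation}\label{eq:fail}
D^2h(\nu(0)):D^2\dd(0)=-H_{K,\partial\Om}(0)\ge H(0).
\end{equation}
Let $R$ be small, let $M\ge\max\{20,1/R,\sup_{\Om\cap B_R}|D^2\dd|\}$, and let $v=M|z|^2+\dd$. In $\Om\cap B_R$ we have $D^2v\ge M\,\mathrm{Id}$ and $|p_v|\le4MR$. So, where $p_v\ne0$,
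\[
\M v\ge M\Delta h(p_v)\ge c/R\ge H,
\]
once $R$ is fixed small enough. The zeros of $p_v$ are isolated, since $Dp_v=D^2v+J$ is invertible. As $\pi(p_v)$ is bounded, the inequality holds in distributions across them.

Take $\varphi$ from Lemma \ref{lm:well} with $L\ge4M$, and let $u$ be a Lipschitz minimizer with this datum. Then $u\ge v$ on $\partial(\Om\cap B_R)$, and Lemma \ref{lm:comp} gives
\begin{equation}\label{eq:low}
u\ge M|z|^2+\dd\qquad\text{in }\Om\cap B_R .
\end{equation}
Define $a$ by $2a=\liminf_{\Om\ni z\to0}u(z)/\dd(z)$. Then $a>0$ by \eqref{eq:low}, and $a<\infty$ because $u$ is Lipschitz and $u(0)=0$.

\emph{Step 3: improving the slope.} For small $r$ we have $u\ge a\dd$ in $\Om\cap B_r$. On $D=\{z\in\Om\cap B_r:\dd<Mr^2/a\}$ consider
\[
v=|z|^2+\Psi(\dd),\qquad\Psi(s)=5r^2\log(1+as/r^2).
\]
We have $v\le r^2(1+5\log(1+M))\le Mr^2$. Hence $v\le u$ on the parts of $\partial D$ where $|z|=r$ or $\dd=Mr^2/a$. On $\partial D\cap\partial\Om$ we have $v=|z|^2\le u$.

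In $D$ we have $5a/(1+M)\le\Psi'\le5a$, $\Psi''/(\Psi')^2=-1/(5r^2)$ and $|2z+F|^2=5|z|^2\le5r^2$. In particular $p_v\ne0$ for small $r$, and \eqref{eq:bar} with $\psi=|z|^2$ gives
\[
\M v\ge D^2h\big(\nabla\dd+O(r)\big):D^2\dd+\Delta h(p_v).
\]
By \eqref{eq:fail}, the first term is at least $H-o(1)$ uniformly in $D$ as $r\to0$. The second is at least $c/(5a+3r)$. So $\M v>H$ for small $r$, and $u\ge v$ in $D$ by Lemma \ref{lm:comp}. This gives $2a\ge\Psi'(0)=5a$, a contradiction.
\end{proof}

\begin{remark}\label{rk:asym}
In \cite{GPPV} the curvature hypothesis is written as $|H|<H_{K,\partial\Om}$, which is \eqref{S} when $K=-K$. In general it has to be replaced by \eqref{S}, because lower barriers involve $-K$. For instance, let $n=1$, let $K$ have no center of symmetry, and let $\Om$ be the interior of $-K$. If $\mathsf r(\nu)$ is the radius of curvature of $\partial K$ at $\pi(\nu)$, then $H_{K,\partial\Om}=1$, while $H_{-K,\partial\Om}=\mathsf r(-\nu)/\mathsf r(\nu)$ is less than $1$ somewhere. A constant $H$ slightly less than $1$ therefore violates \eqref{S}.
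\end{remark}

\section{Interior regularity and a sharp existence result for $n\geq2$}\label{sc:high}

For $u\in BV_{loc}(\Om)$ and a Borel set $D\Subset\Om$ let $\I(u;D)=\int_Dh(Du+F)+\int_DHu\,dz$, where $h(Du+F)$ is understood as a measure. We call $u$ a \emph{local minimizer} if $\I(u;D)\le\I(v;D)$ whenever $D\Subset\Om$ is open, $v\in BV_{loc}(\Om)$, and $v-u$ has compact support in $D$.

\begin{theorem}\label{th:int}
Let $n\ge2$, let $K\in C^3_+$ contain $0$ in its interior, let $\Om\subseteq\rr^{2n}$ be any open set, and let $H\in\Lip_{loc}(\Om)$. Then every local minimizer $u\in BV_{loc}(\Om)$ is locally Lipschitz.
\end{theorem}

\begin{proof}
Around any point choose a small ball $B=B_{R_0}\Subset\Om$, $R_0\le1$, such that $|Du|(\partial B)=0$ and \eqref{S} and \eqref{G} hold on $B$. The latter is possible because $H_{\pm K,\partial B}\ge c/R_0$ and the Poincar\'e constant of $B$ is $CR_0$. The mollifications $u_j$ of $u$ converge strictly in $BV(B)$. Their traces thus converge in $L^1(\partial B)$ to that of $u$, which is the same from both sides. By Jensen's inequality, $\limsup\I(u_j;B)\le\I(u;B)$. Let $v_j$ be the Lipschitz minimizer on $B$ with datum $u_j$, and let $N_j$ be a calibration of it.

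We claim that the $v_j$ are locally bounded and locally Lipschitz, uniformly in $j$. By construction, $v_j$ is a uniform limit of solutions $v$ of approximating equations with datum $u_j$, so it suffices to estimate these. Lemma \ref{lm:height} gives $\|v-u_j\|_{L^1}\le C\int_B(1+|\nabla u_j|)$, so $\|v\|_{L^1(B)}\le C$ independently of $j$ and $\eps$. Let $S(r)=\sup_{B_r}|v|$. For $r<R\le R_0$ apply Lemma \ref{lm:height} in $B_R$ with the comparison functions $\pm S(R)\operatorname{dist}(\cdot,B_r)/(R-r)$. We get
\[
S(r)\le C\Big(1+\frac{S(R)}{R-r}\Big)^{\frac{2n}{2n+1}}\le\frac12S(R)+\frac C{(R-r)^{2n}}.
\]
The standard iteration \cite[Lemma 6.1]{Giu2} gives $S(r)\le C(R_0-r)^{-2n}$. The claim follows from Proposition \ref{pr:high}, applied in the domains $B_r$.

Hence a subsequence of $v_j$ converges locally uniformly to some $v_\infty\in\Lip_{loc}(B)$. Comparing $u$ with the function equal to $v_j$ in $B$ and to $u$ outside, we find $\I(u;B)\le\I(v_j;B)+o(1)$. Therefore
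\[
0\le\int_Bh(p_{u_j})-\scal{N_j,p_{u_j}}\,dz=\I(u_j;B)-\I(v_j;B)\longrightarrow0 .
\]
By \eqref{eq:wedge} and H\"older's inequality, $\nabla(u_j-v_j)\wedge p_{v_j}=p_{u_j}\wedge p_{v_j}\to0$ in $L^1_{loc}(B)$. By Lemma \ref{lm:rigid}, $u-v_\infty$ is constant in $B$.
\end{proof}

When equality is allowed in \eqref{S}, the classical logarithmic barriers of \cite[Chapter 14]{GT} still work at points where $p_\psi$ is not normal to $\partial\Om$. The next lemma provides such points.

\begin{lemma}\label{lm:touch}
Let $n\ge2$, let $\varphi\in C(\partial\Om)$, and let $U$ be bounded and upper semicontinuous on $\partial\Om$, with $U>\varphi$ somewhere. Then there are $z_1\in\partial\Om$ and a smooth function $\psi$ near $z_1$ such that $\psi(z_1)=U(z_1)>\varphi(z_1)$, the function $U-\psi$ has a strict local maximum on $\partial\Om$ at $z_1$, and $p_\psi(z_1)\wedge\nu(z_1)\ne0$.
\end{lemma}

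\begin{proof}
Write $\partial\Om$ locally as a graph over a ball $\overline B_r\subseteq\rr^{2n-1}$ on which $\varphi<l<U(0)$ for some number $l$. Let $\vartheta$ be the pull-back of the $1$-form $F$. A local maximum can be made strict by adding a quadratic term to $\psi$. So, if the lemma fails, then $d\psi(y)=-\vartheta(y)$ whenever $\psi$ is smooth, $U-\psi$ has a local maximum at $y\in B_r$, and $U(y)>l$.

Take $\Lambda>\sup|\vartheta|$ with $\sup U-\Lambda r/2<l$, and let $|y_0|<\min\{r/2,(U(0)-l)/\Lambda\}$. The maximum of $U(y)-\Lambda|y-y_0|$ over $\overline B_r$ exceeds $l$, so it is attained at an interior point where $U>l$. This point must be $y_0$, since $\Lambda>|\vartheta|$. Hence $U$ is Lipschitz and larger than $l$ near $0$.

At a point of differentiability, $U$ is touched strictly from above by a $C^1$ function. Approximating that function in $C^1$ by smooth ones, we obtain $dU=-\vartheta$ a.e.\ near $0$. Thus $d\vartheta=0$ there. This is impossible, because the restriction of $\omega$ to a hyperplane has rank $2n-2>0$.
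\end{proof}

\begin{theorem}\label{th:cont}
Let $n\ge2$, and let $K$, $\Om$ and $H$ be as in Theorem \ref{th:main}. The following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{G} holds, and $-H_{K,\partial\Om}\le H\le H_{-K,\partial\Om}$ on $\partial\Om$.
\item[(ii)] For every datum $\varphi\in C(\partial\Om)$ there is a minimizer in $W^{1,1}(\Om)\cap C(\overline\Om)\cap\Lip_{loc}(\Om)$.
\item[(iii)] For every datum $\varphi\in C^\infty(\rr^{2n})$ there is a minimizer in $W^{1,1}(\Om)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the standard relaxation formula for convex functionals of linear growth \cite{GMS}. The $L^1$ lower semicontinuous envelope of $\I$, restricted to the $W^{1,1}$ functions with trace $\varphi$, is
\[
\mathcal J(v)=\int_\Om h(Dv+F)+\int_\Om Hv\,dz+\int_{\partial\Om}h\big((v-\varphi)\nu\big),\qquad v\in BV(\Om).
\]
Minimizers with datum $\varphi$ minimize $\mathcal J$. Minimizers of $\mathcal J$ are local minimizers, so by Theorem \ref{th:int} they belong to $\Lip_{loc}(\Om)\cap W^{1,1}(\Om)$. The implication (ii)$\Rightarrow$(iii) is trivial.

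\emph{(i)$\Rightarrow$(ii).} By \eqref{G}, minimizing sequences for $\I$ are bounded in $W^{1,1}$, so $\mathcal J$ has a minimizer $u$. For $k\ge\sup\varphi$ and $\zeta=(u-k)^+$, the inequality $\mathcal J(u)\le\mathcal J(u-\zeta)$ gives
\[
\int_\Om h(\nabla\zeta)+\int_{\partial\Om}\zeta h(\nu)+\int_\Om H\zeta\le C|\{u>k\}|.
\]
Apply \eqref{G} to $\zeta\min\{j\dd,1\}$ and let $j\to\infty$. It follows that $\int_\Om|\nabla\zeta|+\int_{\partial\Om}\zeta\le C|\{u>k\}|$. As in Lemma \ref{lm:height}, $u$ is bounded above, and by symmetry it is bounded.

Let $U(z')=\limsup_{\Om\ni z\to z'}u(z)$ for $z'\in\partial\Om$. By symmetry it suffices to prove $U\le\varphi$. Suppose not, and take $z_1$ and $\psi$ from Lemma \ref{lm:touch}. Choose a small ball $B$ centered at $z_1$ and $\tau>0$ such that
\[
|p_\psi\wedge\nabla\dd|\ge c\ \text{ in }\overline\Om\cap\overline B,\qquad\varphi\le\psi-2\tau\ \text{ on }\partial\Om\cap\overline B,\qquad U\le\psi-2\tau\ \text{ on }\partial\Om\cap\partial B.
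\]
For $\Lambda\ge1$, $r>0$ and $k\ge1/r$, consider on $D=\{z\in\Om\cap B:\dd<r\}$ the function
\[
v=\psi-\tau+\Psi(\dd),\qquad\Psi(s)=\Lambda^{-1}\log(1+ks).
\]
In $D$ we have $\Psi''=-\Lambda(\Psi')^2$, $\dd\le1/\Psi'$ and $\Psi'\ge1/(2\Lambda r)$. Suppose that $\Lambda r$ is small. By \eqref{eq:par}, (i) and the Lipschitz continuity of $H$, the first term of \eqref{eq:bar} is at most $H+C/\Psi'$. By \eqref{eq:h}, the second is at most $(C-c\Lambda)/\Psi'$. These constants do not depend on $\Lambda$, $r$ or $k$.

Fix $\Lambda$ so large that $\M v<H$ whenever $\Lambda r$ is small. Then fix $r$ small enough for this, and so that $u\le\psi-\tau$ on $\Om\cap\partial B\cap\{\dd\le r\}$. Finally fix $k$ so large that $u\le v$ on $\overline D\cap\{\dd=r\}$. The function $\zeta=(u-v)^+\mathbf 1_D$ belongs to $W^{1,1}(\Om)$, and $v\ge\varphi$ on $\partial D\cap\partial\Om$. With $Z=\pi(p_v)$, convexity gives
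\begin{align*}
0\ge\mathcal J(u)-\mathcal J(u-\zeta)&\ge\int_D\scal{Z,\nabla\zeta}+H\zeta\,dz+\int_{\partial\Om}\zeta h(\nu)\\
&=\int_D(H-\M v)\zeta\,dz+\int_{\partial\Om}\zeta\big(h(\nu)-\scal{Z,\nu}\big).
\end{align*}
Hence $\zeta=0$. This gives $U(z_1)\le\psi(z_1)-\tau$, a contradiction.

\emph{(iii)$\Rightarrow$\eqref{G}.} Let $u_1,u_2$ be minimizers with data $0$ and $x_1$, and let $N_1,N_2$ be calibrations of them. If \eqref{G} fails, there are $v_j\in C_c^\infty(\Om)$ with $\int h(\nabla v_j)=1$ and
\[
0\le\int h(\nabla v_j)-\scal{N_1,\nabla v_j}=1+\int Hv_j\longrightarrow0 .
\]
A subsequence converges in $L^1(\Om)$. By \eqref{eq:wedge} and Lemma \ref{lm:rigid} the limit is a constant $l$, and $-l\int_\Om H=1$. Lower semicontinuity and \eqref{eq:GG} give
\[
\int_{\partial\Om}h(l\nu)\le1=\int_{\partial\Om}l\,(N_i)_\nu,\qquad i=1,2 .
\]
Since $l(N_i)_\nu\le h(l\nu)$ and $l\neq0$, the two normal traces coincide. By \eqref{eq:GG}, $\int\scal{N_1-N_2,p_{u_1}-p_{u_2}}=0$. By \eqref{eq:mono} and Lemma \ref{lm:rigid}, $u_1-u_2$ is constant. This contradicts the choice of the data.

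\emph{(iii)$\Rightarrow$ the curvature inequalities.} Otherwise we may assume that $0\in\partial\Om$ and $\divv\pi(\nabla\dd)\ge H+c$ in $\Om\cap B_{2R}$, with $R$ small. Let $u$ be a minimizer with the datum of Lemma \ref{lm:well}, with calibration $N$, and let
\[
v=L/2-k\sqrt R+\Psi(\dd),\qquad\Psi(s)=k\sqrt s .
\]
Here $\Psi'\ge k/2$ and $|\Psi''|/(\Psi')^3=2/k^2$. By \eqref{eq:bar}, we can fix $k$, independently of $L$, so that $\M v$ is bounded and $\M v>H$ in $\Om\cap B_{2R}$. The field $Z=\pi(p_v)$ is continuous up to $\partial\Om$, where it equals $\pi(\nu)$. Since $v\le L/2\le u$ on $\Om\cap\partial B_R$, the function $\zeta=(v-u)^+\mathbf 1_{B_R}$ belongs to $W^{1,1}(\Om)$. By \eqref{eq:mono} and \eqref{eq:GG},
\[
0\le\int_\Om\scal{Z-N,\nabla\zeta}=-\int_\Om(\M v-H)\zeta-\int_{\partial\Om}\zeta\big(h(\nu)-N_\nu\big).
\]
Thus $\zeta=0$, and $u\ge L/2-k\sqrt R$ in $\Om\cap B_R$. For large $L$ this is incompatible with the trace $\varphi$, which is continuous and vanishes at $0$.
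\end{proof}

\end{document}
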